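\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\UC}{\mathcal{UC}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Spanning trees by deletion and contraction]{Spanning trees and Khovanov homology\\ by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Champanerkar and Kofman, and independently Wehrli, showed that the reduced
Khovanov complex of a knot diagram retracts onto a complex with one generator
for each spanning tree of the Tait graph. We prove this by a single
deletion--contraction induction. One short exact sequence handles all loops and
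bridges, and the retraction comes from lifting a basis. The proof uses no
twisted unknots, no Reidemeister moves and no order on the spanning trees. It
works over $\Z$, for every edge order and basepoint, and it also covers links
and unreduced Khovanov homology.
\end{abstract}
\maketitle

\section{Introduction}

Khovanov \cite{Kh, KhPatterns} associated to a link diagram $D$ a bigraded
complex $C(D)$, and a reduced version $\widetilde C(D)$, whose graded Euler
characteristics are two normalizations of the Jones polynomial. Thistlethwaite
\cite{Th} had earlier written this polynomial as a sum of monomials, one for
each spanning tree of the Tait graph of $D$. Champanerkar and Kofman \cite{CK}
and Wehrli \cite{We} lifted that expansion to chain complexes: $\widetilde C(D)$
has a deformation retract freely generated by the spanning trees, in bidegrees
that can be read from Tutte's edge activities.

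We give a short proof of this result in the form stated in \cite{CK}
(Theorem~\ref{main}), and of its unreduced version (Theorem~\ref{unred}). The
bigraded set of spanning trees satisfies a deletion--contraction recursion
(Lemma~\ref{tutte}), and we show that the Khovanov complex follows the same
recursion. An ordinary edge gives the usual skein exact sequence. For a loop or
a bridge, one smoothing is a disjoint union and the other is a connected sum.
After a change of signs, the split and merge maps between them form a short
exact sequence (Lemma~\ref{nugatory}), so the crossing can be removed at once,
whether or not it is a kink. What we carry through the induction is a basis of
a certain shape, which lifts through any short exact sequence
(Lemma~\ref{core}).

The earlier proofs of the bigraded theorem that we know all pass through
twisted unknots, in four steps. One resolves $D$ along a skein tree, skipping
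nugatory crossings. One shows that the leaves can be untwisted by
Reidemeister~I moves, and matches them with spanning trees. One contracts the
complex of each leaf. Finally, one shows that these contractions can be
performed together inside the complex of $D$. For this last step, \cite{CK} uses
elementary collapses and a partial order on the trees. Banerjee, Chakraborty and
Das \cite{BCD} use an acyclic matching, which also gives a formula for the
differential. Wehrli's proof is the shortest of these and the closest to ours.
It quotes Khovanov's splitting for the Reidemeister~I move, and assembles the
leaves by an explicit isomorphism of mapping cones \cite[Lemma 2.1]{We}. We keep
the distinction between nugatory and other crossings, and
Lemma~\ref{core}$(ii)$ takes the place of that isomorphism. The skein tree, the
twisted unknots and Reidemeister invariance are not needed, and the activity
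gradings come directly from the recursion. We use nothing about the Khovanov
complex beyond its definition. We do not revisit the spectral sequence of
\cite{CK} or the formula of \cite{BCD}.

Our ingredients have precedents. The recursion for activities is Tutte's
\cite{Tu}. Exact sequences relating connected sum and disjoint union appear in
\cite[\S7.4]{Kh} and, for Lee homology, in \cite[Lemma 3.8]{Ra};
Lemma~\ref{nugatory} is a chain-level relative of these. Bases like those of
Lemma~\ref{core} are familiar from algebraic Morse theory \cite{Ko}. A different
spanning tree model, singly graded and in characteristic $2$, is due to Roberts
\cite{Ro} and Jaeger \cite{Ja}.

\section{Spanning trees and smoothings}

Let $D\subset S^2$ be a connected link diagram with ordered crossings, and fix
either checkerboard shading. The Tait graph $G$ has the shaded regions as
vertices and the crossings as edges. An edge $e$ is positive, $\sgn e=1$, if its
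$A$-smoothing joins the two shaded corners, and otherwise $\sgn e=-1$. Let
$V(G)$ be the number of vertices and $E_\pm(G)$ the number of edges of each
sign.

Let $T$ be a spanning tree of $G$. The \emph{cut} of an edge $f\in T$ consists
of the edges joining the two components of $T\setminus f$. The \emph{cycle} of
an edge $f\notin T$ is the unique cycle in $T\cup f$. In either case, $f$ is
\emph{live} if it is the first edge of this set.

\begin{defn}[\cite{CK}]
The bidegree $(u(T),v(T))$ of a spanning tree is given by
$$u(T)=\sum_{\text{live } f\in T}\sgn f\;-\sum_{\text{live } f\notin T}\sgn f,
\qquad v(T)=\#\{\text{positive edges of }T\}.$$
We write $\T(D)$ for the bigraded set of spanning trees of $G$.
\end{defn}

In the activity letters of \cite{CK}, $u=\#L-\#\ell-\#\bar L+\#\bar\ell$ and
$v=\#L+\#D$. For a bigraded set or complex $Y$, let $Y[a,b]$ denote $Y$ with
$(a,b)$ added to all bidegrees.

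Let $e$ be the last edge of $G$, and let $D_A$ and $D_B$ be the two smoothings
of $D$ at $e$. A diagram is connected exactly when all its regions are discs,
and a smoothing joins two regions of one color by a band. If these regions are
distinct, the result is a disc. If they coincide, the result is an annulus that
separates the two new arcs. The shaded regions at $e$ coincide exactly when $e$
is a loop, and the unshaded ones exactly when $e$ is a bridge. Hence:
\begin{itemize}
\item the smoothing that joins the shaded corners is connected, with Tait graph
$G/e$, unless $e$ is a loop;
\item the other smoothing is connected, with Tait graph $G\setminus e$, unless
$e$ is a bridge;
\item a disconnected smoothing is a disjoint union $D'\sqcup D''$, with one new
arc in each part.
\end{itemize}
In particular, at most one of $D_A$, $D_B$ is disconnected.

\begin{lemma}\label{tutte}
Let $\nu=1$ if $e$ is positive and $\nu=0$ otherwise. As bigraded sets,
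$$\T(D)\cong\begin{cases}
\T(D_A)[0,\nu]\sqcup\T(D_B) & \text{if $D_A$ and $D_B$ are connected,}\\
\T(D_B)[-1,0] & \text{if $D_A$ is disconnected,}\\
\T(D_A)[1,\nu] & \text{if $D_B$ is disconnected.}
\end{cases}$$
\end{lemma}

\begin{proof}
A loop lies in no spanning tree, and a bridge lies in all of them. If $e$ is not
a loop, the trees containing $e$ correspond to those of $G/e$. If $e$ is not a
bridge, the trees omitting $e$ are those of $G\setminus e$. Under these
bijections, the cut or cycle of an edge $f\ne e$ changes at most by losing $e$,
which comes after $f$. So $f$ contributes the same amount to $(u,v)$ on both
sides.

The edge $e$ adds $1$ to $v$ when it is positive and contracted, that is, when
$\nu=1$ and the smoothing is $A$. Being last, $e$ is live exactly when it is a
loop or a bridge. It adds $-1$ to $u$ if it is a positive loop or a negative
bridge, which is when $D_A$ is disconnected. It adds $1$ if it is a negative
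loop or a positive bridge, which is when $D_B$ is disconnected.
\end{proof}

\section{Spanning tree complex}

We recall the Khovanov complex of a link diagram, with the conventions of
\cite{Vi, CK}. An \emph{enhanced state} is a smoothing of all crossings,
together with a label $1$ or $x$ on each resulting circle (these labels are $-$
and $+$ in \cite{CK}). The enhanced states are a basis of $C(D)$. Put
$$\sigma=\#A\text{-smoothings}-\#B\text{-smoothings},\qquad
\tau=\#\text{labels }x-\#\text{labels }1.$$
If $D$ is oriented with writhe $w$, the gradings are $i=(w-\sigma)/2$ and
$j=i+w-\tau$.

Let $R=\Z[x]/(x^2)$. Switching one smoothing, in either direction, merges two
circles or splits one. The associated \emph{saddle} map acts on the labels of
these circles by the multiplication $m:R\otimes R\to R$, or by
$$\Delta(1)=x\otimes1+1\otimes x,\qquad\Delta(x)=x\otimes x.$$
Every saddle raises $\tau$ by $1$, and saddles at different crossings commute.
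The differential $\del$ is the sum of all saddles from $A$ to $B$, each
multiplied by $(-1)^n$, where $n$ counts the $B$-smoothings at earlier
crossings. (The other usual sign conventions give isomorphic complexes.) Fix a
basepoint away from the crossings. The reduced complex $\widetilde C(D)$ is
spanned by the enhanced states in which the circle through the basepoint has
label $x$. Every saddle preserves this condition.

For connected $D$, set $k=E_+(G)-E_-(G)+2(V(G)-1)$, and regrade both complexes
by the invertible substitution
\begin{equation}\label{uv}
u=j-i-w+1=1-\tau,\qquad
v=\frac j2-i-\frac{w-k-2}{4}=\frac{\sigma-2\tau+k+2}{4}.
\end{equation}
These gradings do not depend on the orientation, and $\del$ has bidegree
$(-1,-1)$.

Let $\C(D)$ be the free abelian group on $\T(D)$, and let
$\UC(D)=\C(D)\oplus\C(D)[2,1]$. We call a complex $X$ a \emph{deformation
retract} of $Y$ if there are bidegree-preserving chain maps $r:Y\to X$ and
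$f:X\to Y$, and a homotopy $F$ on $Y$, with $rf=\id$ and
$\id-fr=\del F+F\del$.

\begin{thm}[{\cite[Theorem 3]{CK}}]\label{main}
For every connected link diagram $D$, with any order on its crossings and any
basepoint, $\C(D)$ has a differential of bidegree $(-1,-1)$ that makes it a
deformation retract of $\widetilde C(D)$. In particular,
$\widetilde H^{i,j}(D;\Z)\cong H^u_v(\C(D);\Z)$, with indices related by
\eqref{uv}.
\end{thm}

\begin{thm}[{\cite[Theorem 4]{CK}}]\label{unred}
Likewise, $\UC(D)$ has a differential of bidegree $(-1,-1)$ that makes it a
deformation retract of $C(D)$. In particular,
$H^{i,j}(D;\Z)\cong H^u_v(\UC(D);\Z)$.
\end{thm}

\begin{defn}
A set $M$ of homogeneous elements of a bigraded complex $C$ is a \emph{core} if
there is a set $P$ of homogeneous elements such that
$$y\ \ (y\in M),\qquad p\ \ (p\in P),\qquad \del p\ \ (p\in P)$$
are distinct and form a basis of $C$.
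\end{defn}

The proof relies on Lemmas~\ref{core} and~\ref{nugatory}, which are proved
directly after it.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{core}$(i)$, it suffices to show that $C=\widetilde C(D)$ has a
core isomorphic to $\T(D)$ as a bigraded set. We use induction on the number of
crossings. If there are none, $C$ is generated by one circle labeled $x$, in
bidegree $(0,0)$. This is also the bidegree of the only spanning tree.

Otherwise, write $C=C_A\oplus C_B$ as bigraded groups, according to the
smoothing at the last crossing $e$. The saddles at the other crossings make
$C_A$ and $C_B$ into the reduced complexes of $D_A$ and $D_B$. The rest of
$\del$ is the saddle $C_A\to C_B$ at $e$, up to a sign that depends only on the
bidegree. The reverse saddle $C_B\to C_A$ raises $\sigma$ by $2$ and $\tau$ by
$1$, so it has bidegree $(-1,0)$. Both saddles are chain maps.

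Passing from a connected smoothing back to $D$ does not change $\tau$. It
changes $\sigma$ by $\pm1$, and it changes $k$ by $\sgn e+2$ for $G/e$ and by
$\sgn e$ for $G\setminus e$. Thus $\sigma+k$ changes by $4\nu$ for $D_A$, and by
$0$ for $D_B$. By induction,
\begin{equation}\label{ind}
\begin{aligned}
&C_A\text{ has a core }\T(D_A)[0,\nu] &&\text{if $D_A$ is connected,}\\
&C_B\text{ has a core }\T(D_B) &&\text{if $D_B$ is connected.}
\end{aligned}
\end{equation}
In each case of Lemma~\ref{tutte}, we now choose a subcomplex $K\subset C$.

\emph{Both smoothings are connected.} Take $K=C_B$. Then $C/K=C_A$, and
\eqref{ind} gives cores for both.

\emph{$D_A$ is disconnected.} Take $K=\ker(m:C_A\to C_B)$. By
Lemma~\ref{nugatory}, $m$ is onto and $\eps\Delta:C_B\to K$ is an isomorphism of
complexes, of bidegree $(-1,0)$. So $K$ has a core $\T(D_B)[-1,0]$. The quotient
$C/K=(C_A/K)\oplus C_B$ has an empty core, by Lemma~\ref{core}$(iii)$.

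\emph{$D_B$ is disconnected.} Take $K=C_A\oplus\Delta(C_A)$. By
Lemma~\ref{nugatory}, $\Delta$ is injective and $m\eps$ induces an isomorphism
of complexes $C/K=C_B/\Delta(C_A)\to C_A$, of bidegree $(-1,0)$. So $C/K$ has a
core $\T(D_A)[1,\nu]$. The subcomplex $K$ has an empty core, by
Lemma~\ref{core}$(iii)$.

In every case, Lemma~\ref{core}$(ii)$ combines the cores of $K$ and $C/K$ into a
core of $C$. By Lemma~\ref{tutte}, this core is isomorphic to $\T(D)$.
\end{proof}

\begin{lemma}\label{core}
Let $C$ be a bigraded complex with differential of bidegree $(-1,-1)$.
\begin{enumerate}
\item[$(i)$] If $M$ is a core of $C$, the free abelian group on $M$ has a
differential of bidegree $(-1,-1)$ that makes it a deformation retract of $C$.
\item[$(ii)$] If a bigraded subcomplex $K$ has a core $M_1$, and $C/K$ has a core
$M_2$, then $C$ has a core isomorphic to $M_1\sqcup M_2$.
\item[$(iii)$] If $C=X\oplus Y$ as bigraded free abelian groups, and the
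component $X\to Y$ of $\del$ is bijective, then $C$ has an empty core.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The span $N$ of $P\cup\del P$ is a subcomplex, and $C/N$ is free on $M$.
Let $r:C\to C/N$ be the projection. Define $F(\del p)=p$ for $p\in P$, and $F=0$
on $M\cup P$. The chain map $\id-\del F-F\del$ vanishes on $P$ and on $\del P$,
so it equals $fr$ for a chain map $f:C/N\to C$. Since $F$ takes values in $N$,
we have $rfr=r$, and hence $rf=\id$.

$(ii)$ Lift $M_2$ and its set $P_2$ to homogeneous elements of $C$. If
$\tilde p$ lifts $p$, then $\del\tilde p$ lifts $\del p$. A basis of $K$,
together with lifts of a basis of $C/K$, is a basis of $C$.

$(iii)$ Take $P$ to be a homogeneous basis of $X$.
\end{proof}

\begin{lemma}\label{nugatory}
Suppose one smoothing of $D$ at $e$ is $D_\sqcup=D'\sqcup D''$, and call the
other $D_\#$. There is a chain automorphism $\eps$ of $C(D_\sqcup)$, which
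multiplies each enhanced state by a sign, such that the saddles at $e$ give
exact sequences of complexes
\begin{gather*}
0\longrightarrow C(D_\#)\xrightarrow{\ \eps\Delta\ }C(D_\sqcup)
\xrightarrow{\ \;m\;\ }C(D_\#)\longrightarrow0,\\
0\longrightarrow C(D_\#)\xrightarrow{\ \;\Delta\;\ }C(D_\sqcup)
\xrightarrow{\ m\eps\ }C(D_\#)\longrightarrow0.
\end{gather*}
The same holds for the reduced complexes.
\end{lemma}

\begin{proof}
Name the parts so that the basepoint is on $D'$. For an enhanced state $s$ of
$D_\sqcup$, let $q(s)$ be the value of $\sigma+2\tau$ computed on $D''$ alone.
The differential preserves $q$, so
$$\eps(s)=(-1)^{\lfloor q(s)/4\rfloor}\,s$$
is a chain automorphism. Changing one label on $D''$ changes $q$ by $\pm4$, so
it reverses this sign.

The two new arcs lie in different parts, so in every state they lie on different
circles. Hence the saddle out of $D_\sqcup$ is always $m$, and the saddle into it
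is always $\Delta$. Fix the smoothings at the other crossings, and the labels of
the circles that miss the new arcs. The first sequence is a direct sum, over
these choices, of sequences $0\to R\to R\otimes R\to R\to0$, where the second
tensor factor belongs to $D''$. Up to a common sign,
$$\eps\Delta(1)=x\otimes1-1\otimes x,\qquad\eps\Delta(x)=-x\otimes x.$$
These two elements are a basis of the kernel of $m$, and $m$ is onto. So each
summand is exact.

In the reduced complexes the summands are the same, unless the basepoint is on
the circle being split. In that case the summand is
$0\to\Z x\to x\otimes R\to\Z x\to0$. This is exact because
$\eps\Delta(x)=\pm x\otimes x$, $m(x\otimes x)=0$ and $m(x\otimes1)=x$.

Since $\eps^2=\id$, applying $\eps$ to the middle term turns the first sequence
into the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unred}]
The unreduced complex of a circle has the generators $x$ and $1$, in bidegrees
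$(0,0)$ and $(2,1)$. The bigraded set $\T(D)\sqcup\T(D)[2,1]$ also satisfies the
recursion of Lemma~\ref{tutte}. So the induction above, applied to $C(D)$,
produces a core isomorphic to this set, and Lemma~\ref{core}$(i)$ applies.
\end{proof}

\begin{rmk}
The signs $\eps$ are needed because $m\Delta(1)=2x$. They let us remove a
nugatory crossing with arbitrary diagrams on both sides. This is why the
crossings can be taken in the given order, with no search for a kink that avoids
the basepoint.
\end{rmk}

\section{Example}

Consider the $4$-crossing trefoil diagram of \cite[\S6]{CK}. Its Tait graph $G$
is a path of two positive edges $1,2$, whose ends are joined by two negative
edges $3,4$. The reduced complex has rank $33$.

Let $H$ consist of two parallel positive edges. Contracting its last edge leaves
a positive loop, and deleting that edge leaves a positive bridge. This gives a
core in bidegrees $(-1,1)$ and $(1,1)$.

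In $G$, edge $4$ is negative and is neither a loop nor a bridge, so the cores
for $G\setminus4$ and $G/4$ are combined without a shift. The same is true of
edge $3$ in $G\setminus4$. Deleting it leaves two positive bridges, which give
$(2,2)$, and contracting it leaves $H$. In $G/4$, edge $3$ is a negative loop,
and Lemma~\ref{nugatory} replaces $G/4$ by $H$ with the shift $[1,0]$. So the
core of $\widetilde C(D)$ has five elements, in bidegrees
$$(2,2),\qquad(-1,1),\ (1,1),\qquad(0,1),\ (2,1).$$
These agree with the bidegrees of the five spanning trees listed in \cite{CK}.

\begin{thebibliography}{99}

\bibitem{BCD} A.~Banerjee, A.~Chakraborty and S.~K.~Das, \emph{A spanning tree
model for Khovanov homology, Rasmussen's $s$-invariant and exotic discs in the
$4$-ball}, arXiv:2504.02625.

\bibitem{CK} A.~Champanerkar and I.~Kofman, \emph{Spanning trees and Khovanov
homology}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2157--2167. Numbering
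follows arXiv:math/0607510.

\bibitem{Ja} T.~C.~Jaeger, \emph{A remark on Roberts' totally twisted Khovanov
homology}, J. Knot Theory Ramifications \textbf{22} (2013).

\bibitem{Kh} M.~Khovanov, \emph{A categorification of the Jones polynomial},
Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem{KhPatterns} M.~Khovanov, \emph{Patterns in knot cohomology, I},
Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem{Ko} D.~N.~Kozlov, \emph{Discrete Morse theory for free chain
complexes}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 867--872.

\bibitem{Ra} J.~Rasmussen, \emph{Khovanov homology and the slice genus},
Invent. Math. \textbf{182} (2010), 419--447.

\bibitem{Ro} L.~Roberts, \emph{Totally twisted Khovanov homology}, Geom. Topol.
\textbf{19} (2015), 1--59.

\bibitem{Th} M.~B.~Thistlethwaite, \emph{A spanning tree expansion of the Jones
polynomial}, Topology \textbf{26} (1987), 297--309.

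\bibitem{Tu} W.~T.~Tutte, \emph{A contribution to the theory of chromatic
polynomials}, Canad. J. Math. \textbf{6} (1954), 80--91.

\bibitem{Vi} O.~Viro, \emph{Remarks on the definition of Khovanov homology},
arXiv:math/0202199.

\bibitem{We} S.~M.~Wehrli, \emph{A spanning tree model for Khovanov homology},
J. Knot Theory Ramifications \textbf{17} (2008), 1561--1574. Numbering follows
arXiv:math/0409328.

\end{thebibliography}

\end{document}
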